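\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} {\itshape #2}\par\medskip}

\begin{document}
\begin{frontmatter}

\title{Reentrant phase transitions induced by microscopic disorder: a convergent order parameter expansion and exact phase diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order parameter expansion of Komin and Toral reduces a population of diverse, globally coupled units to three equations, but it misses the reentrant transition of the canonical model of noise-induced order. We show that a quadrature closure with two equations predicts this transition. With $n$ equations the error is $O(\sigma^{2n})$ for weak bounded disorder of strength $\sigma$, and for the three models of Komin and Toral the closure converges at every $\sigma$. We also analyze the canonical model without approximation. The smallest coupling beyond which symmetric disorder can order it is $C=16/3$. With Gaussian disorder its ground state is reentrant for every $C\ge10$, and for $10\le C\le26$ it has exactly two transitions, both continuous. We derive the finite-size exponents, previously fitted to simulations, together with the scaling functions. Finally, we show that the multiplicative Landau-Ginzburg model has no sharp transition for Gaussian disorder, and can have a non-universal exponent for bounded disorder.
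\end{abstract}
\end{frontmatter}

\section{Introduction}

Fluctuations can create order in an extended system. The best known example is the model of Van den Broeck, Parrondo and Toral~\cite{BPT}, in which multiplicative noise breaks a symmetry and stronger noise restores it. This reentrant transition has also been studied for colored~\cite{Mangioni} and dichotomous~\cite{Bena} noise.

Frozen differences between the units can play a similar role~\cite{Buceta,Tessone}. Komin and Toral~\cite{KT} studied this effect in three globally coupled models, using a three-equation version of the order parameter expansion of De Monte and coworkers~\cite{DeMonte}. Their numerical results show that the model of~\cite{BPT} remains reentrant when the noise is quenched. Their expansion does not, and they left open how to modify it. They also fitted finite-size exponents, which suggested two universality classes.

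Later work applied the expansion to active rotators~\cite{KT2} and examined the additive Landau-Ginzburg model in more detail, again with fitted finite-size exponents~\cite{KLT}. Other reductions have appeared as well. Laing et al.~\cite{Laing} replaced a heterogeneous population by a few units placed at Gauss quadrature nodes. For phase oscillators there are rational approximations of the parameter distribution~\cite{Klinshov,Gast} and Hermite moment hierarchies~\cite{Leon}, whose truncation error at weak disorder has recently been estimated by Tokunaga~\cite{Tokunaga}. To our knowledge, none of these works treats the reentrant transition of~\cite{KT}, and its existence has not been proved.

In this work we answer the question of~\cite{KT} using the closure of~\cite{Laing}. We prove that it converges at any disorder strength, transition points included (Result 1), and that two equations already give reentrance (Result 5). We then prove reentrance in the unreduced model and find its complete phase diagram for couplings up to $C=26$ (Results 6 and 7). We also obtain the exact finite-size scaling laws (Results 2 and 3) and show that one of the transitions reported in~\cite{KT} depends essentially on the tail of the disorder (Result 4).

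Section~\ref{sec:method} develops the general tools, section~\ref{sec:examples} applies them to the three models, and section~\ref{sec:conclusions} summarizes the results and their limits.

\section{Models and method}
\label{sec:method}

We consider $N$ real variables obeying
\begin{equation}
\label{eq:model}
\dot x_i=f(x_i,\eta_i;X),\qquad X=\frac1N\sum_{i=1}^Nx_i,\qquad \eta_i=H+\sigma\xi_i ,
\end{equation}
with $f$ smooth. Unless stated otherwise, the $\xi_i$ are independent with an even density $g$ of unit variance, which is Gaussian or has bounded support. We call $g$ \emph{bell-shaped} if it is also continuously differentiable and non-increasing on $[0,\infty)$. The density of $\eta$ is $g_\sigma$, the disorder average is $\E$, and $K$ denotes constants that may change from line to line.

In the three examples $H=0$ and $f=-\partial V/\partial x$, where
\begin{equation}
\label{eq:V}
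V(x,\eta;X)=U(x)-\eta\,G(x)+\frac C2(x-X)^2,\qquad C>0 .
\end{equation}
The Landau-Ginzburg models have $U=x^4/4-ax^2/2$, with $G=x$ (additive) or $G=x^2/2$ (multiplicative). The canonical model has $U=(1+x^2)^3/6$ and $G=x+x^3/3$. In each case $xf<0$ outside a region
\begin{equation}
\label{eq:growth}
|x|\le K\left(1+|\eta|+|X|^{1/3}\right).
\end{equation}

\subsection{Self-consistency}

As in~\cite{KT,KLT}, let $x^*(\eta,X)$ be the absolute minimum of $V$. Define
\begin{equation}
F(X)=\E\,x^*(\eta,X),\qquad \Phi(X)=\E\min_xV(x,\eta;X),
\end{equation}
and let $F_N$ and $\Phi_N$ be the corresponding averages over a sample of size $N$.

The dynamics is the gradient flow of $\sum_iV(x_i,\eta_i;X)$. If $X$ is treated as a free variable, this sum is smallest when $X$ is the mean of the $x_i$. The mean value $X_N$ of the ground state therefore minimizes $\Phi_N$. The function $\Phi_N-CX^2/2$ is concave, being a minimum of affine functions. It follows that $F_N$ is non-decreasing, that $\Phi_N'=C(X-F_N)$ almost everywhere, and that $X_N=F_N(X_N)$. The same holds for $F$ and $\Phi$. We call the system \emph{ordered} if the minimum of $\Phi$ lies at $X\neq0$.

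By symmetry $F$ is odd. We will see that for $X\ne0$ the minimizer $x^*$ is unique for all but finitely many $\eta$, so $F$ is continuous in $(X,\sigma)$ there. We call $\sigma_c$ a \emph{regular critical point} if the following three conditions hold.
\begin{itemize}
\item[(R1)] For $|X|\le\delta$, $\sigma$ near $\sigma_c$ and all possible $\eta$, the minimizer $x^*$ is unique and smooth, and each of its derivatives is bounded by a polynomial in $\eta$.
\item[(R2)] $F=\lambda(\sigma)X-\kappa(\sigma)X^3+O(X^5)$, with $\lambda(\sigma_c)=1$, $\lambda'(\sigma_c)\neq0$ and $\kappa(\sigma_c)>0$.
\item[(R3)] At $\sigma_c$ we have $F(X)<X$ for all $X>0$.
\end{itemize}
At such a point the transition is continuous, with $X^2\simeq(\lambda-1)/\kappa$ on the ordered side.

\subsection{Order parameter expansion with a quadrature closure}

Let $(\zeta_j,p_j)$, $j=1,\dots,n$, be the nodes and weights of the Gauss quadrature rule for the distribution of $\xi$, and let $\E_n$ be the average with these weights. The weights are positive and the nodes lie in the convex hull of the support. The rule is exact for polynomials of degree below $2n$, and it never overestimates an even moment~\cite{Gautschi}. By the method of moments, $\E_n\varphi\to\E\varphi$ for every polynomially bounded $\varphi$ that is continuous almost everywhere. Following~\cite{Laing}, we replace Eq.~(\ref{eq:model}) by
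\begin{equation}
\label{eq:closure}
\dot z_j=f(z_j,H+\sigma\zeta_j;X^{(n)}),\qquad X^{(n)}=\sum_{j=1}^np_jz_j .
\end{equation}

For $n=2$ the nodes are $\pm1$. Writing $z_\pm=X\pm W/\sigma$ gives
\begin{equation}
\label{eq:two}
\dot X=\frac{f_++f_-}{2},\qquad \dot W=\sigma\,\frac{f_+-f_-}{2},\qquad f_\pm=f\Big(X\pm\frac W\sigma,H\pm\sigma;X\Big).
\end{equation}
A Taylor expansion turns these into
\[
\dot X=f+\tfrac12\Omega f_{xx}+Wf_{x\eta}+\tfrac12\sigma^2f_{\eta\eta},\qquad \dot W=Wf_x+\sigma^2f_\eta ,
\]
with $\Omega=W^2/\sigma^2$. This is the system of~\cite{KT} on its invariant surface $\Omega=W^2/\sigma^2$, so Eq.~(\ref{eq:two}) is a resummation of that system.

We now bound the error, assuming that all units start from a common value $x_0$. Let $x(t,\eta)$ solve $\dot x=f(x,\eta;X(t))$, where $X(t)$ is the true mean field. Then
\begin{equation}
\label{eq:defect}
X(t)=\E_n\,x(t,\eta)+e_n(t),\qquad e_n=(\E-\E_n)\,x(t,\eta).
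\end{equation}
The values of $x$ at the nodes thus solve Eq.~(\ref{eq:closure}) with $e_n$ added to the mean field.

\emph{Weak disorder.} Let $\xi$ have any distribution on $[-L,L]$. This includes the empirical distribution of a finite sample, which is its own Gauss rule if it has at most $n$ atoms. Suppose that the solution $X_h(t)$ for $\sigma=0$ exists on $[0,T]$. Averaging has norm one in the supremum norm, so by Gronwall's inequality all units of both systems stay within $O(\sigma)$ of $X_h$.

Each derivative $\partial_\eta^jx$ obeys a linear equation with coefficient $f_x$, whose source is a polynomial in the lower derivatives with bounded coefficients. By induction all of them are bounded. The rule is exact on the Taylor polynomial of degree $2n-1$, and hence
\begin{equation}
|e_n|\le\frac{2(\sigma L)^{2n}}{(2n)!}\,\sup|\partial_\eta^{2n}x| .
\end{equation}
Gronwall's inequality now gives $|X-X^{(n)}|\le K\sigma^{2n}$ on $[0,T]$.

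Suppose further that $X_h$ tends to a fixed point at which $f_x<0$ and $f_x+f_X<0$. Let $\Pi$ be the averaging projector. The linearized flow at that point is
\[
e^{f_xt}(1-\Pi)+e^{(f_x+f_X)t}\,\Pi ,
\]
which decays exponentially, uniformly in the distribution. By variation of constants, for small $\sigma$ both systems remain in any prescribed neighborhood of the fixed point after a fixed time. There $f_x$ is bounded away from zero and negative, so the derivatives $\partial_\eta^jx$ stay bounded for all times. The differences between the nodal values of $x$ and the $z_j$ obey a small perturbation of the stable linear equation, with a source $O(e_n)$. They therefore remain $O(\sigma^{2n})$.

\emph{Arbitrary disorder.} Take one of the three examples, with $N=\infty$ and any $\sigma$. In all of them $f_X=C$ and $f_x\le\Lambda(\eta)=K(1+|\eta|^{4/3})$. Two mean fields $X,\tilde X$ therefore produce trajectories with
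\[
|x-\tilde x|(t)\le Ce^{T\Lambda(\eta)}\int_0^t|X-\tilde X|\,dt',\qquad t\le T .
\]
This gives existence and uniqueness of $X(t)$ by Picard iteration. We also have $\E_ne^{T\Lambda}\le K\E_ne^{\xi^2/4}\le K\E e^{\xi^2/4}$. With Eq.~(\ref{eq:defect}) we obtain
\[
|X-X^{(n)}|(t)\le|e_n(t)|+K\int_0^t|X-X^{(n)}|\,dt' ,
\]
where $K$ does not depend on $n$. By (\ref{eq:growth}), $x$ and $\dot x$ are polynomially bounded in $\eta$. Hence $e_n\to0$ uniformly on $[0,T]$, and so does $X-X^{(n)}$.

\emph{Transition points.} Let $F^{(n)}$ and $\Phi^{(n)}$ be defined with $\E_n$. Then $\Phi^{(n)}\to\Phi$ locally uniformly, and the minimizers are bounded by (\ref{eq:growth}). They can therefore accumulate only at minimizers of $\Phi$.

Near a regular critical point, (R1) implies that $F^{(n)}\to F$ with all derivatives in $(X,\sigma)$ for $|X|\le\delta$. For small $\delta$ and large $n$, the odd function $F^{(n)}$ has a negative third derivative, so it is strictly concave on $(0,\delta]$. Its slope at the origin crosses $1$ exactly once as $\sigma$ varies. For $X\ge\delta$ we have $F^{(n)}(X)<X$, by (R3), locally uniform convergence and (\ref{eq:growth}). We have proved the following.

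\result{1}{(a) For any smooth $f$, $|\xi|\le L$ and small $\sigma$, we have $|X-X^{(n)}|\le K\sigma^{2n}$ on $[0,T]$. The constant is independent of $N$ and of the distribution. The bound holds for all times if $X_h$ tends to a fixed point with $f_x<0$ and $f_x+f_X<0$.

(b) In the three examples, for every $\sigma$, $X^{(n)}(t)\to X(t)$ uniformly on bounded time intervals. The ground-state value of $|X^{(n)}|$ also converges, whenever that of $|X|$ is unique.

(c) Each regular critical point $\sigma_c$ has a neighborhood in which, for large $n$, the closure has exactly one transition. This transition is continuous and its location tends to $\sigma_c$.}

Three equations thus give an error $O(\sigma^6)$, whereas the three equations of~\cite{KT} discard terms of order $\sigma^3$, or $\sigma^4$ for symmetric disorder. The power $\sigma^{2n}$ is the one found by power counting for phase oscillators in~\cite{Tokunaga}. Parts (b) and (c) require no small parameter.

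\subsection{Finite-size scaling}

We now find the distribution of $X_N$ near a regular critical point, for a sequence $\sigma=\sigma_N\to\sigma_c$. There are two cases, with different scaling variables $\tau$ and amplitudes $\omega$, the latter evaluated at $\sigma_c$.
\begin{itemize}
\item \emph{Class I:} $\omega^2=\E\,x^*(\eta,0)^2>0$. We let $N^{1/3}[\lambda(\sigma)-1]\to\tau$.
\item \emph{Class II:} $x^*$ is odd in $X$ for each $\eta$, and $\omega^2=\mathrm{Var}\,\partial_Xx^*(\eta,0)>0$. We let $N^{1/2}[\lambda(\sigma)-1]\to\tau$.
\end{itemize}
All the sample averages below have summands with bounded moments of every order. By the Marcinkiewicz-Zygmund inequality, their deviations from the mean, multiplied by $\sqrt N$, have bounded moments too. A deviation of fixed size is therefore \emph{negligible}, meaning that its probability is $O(N^{-j})$ for every $j$.

First we localize $X_N$. By (\ref{eq:growth}), $|X_N|\le K(1+N^{-1}\sum_i|\eta_i|)$. So $X_N$ has bounded moments, and $|X_N|>M$ is negligible for some constant $M$. Fix a small $\delta$. By (R3) and continuity, $X-F(X)\ge3\varepsilon>0$ on $[\delta,M]$ for $\sigma$ near $\sigma_c$. Outside a negligible event, $|F_N-F|<\varepsilon$ on a grid of mesh $\varepsilon$. Since $F_N$ is monotone, $F_N(X)<X$ on the whole interval. The same argument applies to negative $X$, so $|X_N|>\delta$ is negligible.

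Next we bound its moments. For $|X|\le\delta$ write
\begin{equation}
\label{eq:taylor}
F_N(X)-X=A_0+A_1X+A_2X^2+A_3(X)X^3 .
\end{equation}
The coefficients $A_0,A_1,A_2$ are sample averages with means $0,\lambda-1,0$. By (R1), $A_3(X)\le-\kappa/2$ outside a negligible event, where $\kappa=\kappa(\sigma_c)$. At a zero of (\ref{eq:taylor}), one of the first three terms must be at least a third of the last in modulus. Hence
\[
|X_N|\le K\left(|A_0|^{1/3}+|A_1|^{1/2}+|A_2|\right).
\]
All moments of $N^{1/6}X_N$ are thus bounded in class I. In class II we have $A_0=A_2=0$, and all moments of $N^{1/4}X_N$ are bounded.

Finally we integrate Eq.~(\ref{eq:taylor}) and apply the central limit theorem. With $Z$ a standard normal variable, we find
\begin{align*}
\frac{N^{2/3}}{C}\left[\Phi_N(N^{-1/6}Y)-\Phi_N(0)\right]&\to\frac\kappa4Y^4-\frac\tau2Y^2-\omega ZY &&\text{(class I)},\\
\frac{N}{C}\left[\Phi_N(N^{-1/4}Y)-\Phi_N(0)\right]&\to\frac\kappa4Y^4-\frac{\tau+\omega Z}{2}Y^2 &&\text{(class II)},
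\end{align*}
in distribution and uniformly on bounded sets of $Y$. Each limit has almost surely a unique minimizer, if we restrict to $Y\ge0$ in class II. Tight minimizers then converge in distribution to the minimizer of the limit~\cite[Theorem 3.2.2]{VW}. Their moments converge as well, by the bounds just proved.

\result{2}{In class I, $N^{1/6}|X_N|$ converges, in distribution and with all moments, to the positive root $Y$ of
\begin{equation}
\kappa Y^3-\tau Y=\omega|Z| .
\end{equation}
In class II, $N^{1/4}|X_N|$ converges in the same sense to $Y=\sqrt{(\tau+\omega Z)_+/\kappa}$. Consequently, $m=\E|X_N|$ and $\chi=N\sigma^{-2}\,\mathrm{Var}|X_N|$ satisfy
\begin{equation}
m\simeq N^{-b/2}\,\E Y,\qquad \chi\simeq N^{c}\,\sigma_c^{-2}\,\mathrm{Var}\,Y ,
\end{equation}
with $(b,c)=(1/3,2/3)$ in class I and $(b,c)=(1/2,1/2)$ in class II.}

These are the two pairs of exponents fitted in~\cite{KT}, and the scaling functions contain no adjustable constant. At $\tau=0$ the ratio $\E X_N^2/m^2$ tends to $\sqrt\pi\,\Gamma(5/6)/\Gamma(2/3)^2$ in class I and to $2\sqrt\pi/\Gamma(3/4)^2$ in class II. In class I, $\mathrm{Var}\,Y\propto\tau^{-2}$ as $\tau\to-\infty$, which accounts for the exponent $\gamma=2$ observed in~\cite{KT,KLT}.

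Both mechanisms are known in other settings. The $N^{-1/6}$ law occurs in the random field Curie-Weiss model~\cite{AP,Sarlat}, and class II is an instance of a sample-dependent critical point~\cite{WD}. For the present models the main work lies in verifying (R1)--(R3).

\section{Examples}
\label{sec:examples}

We now treat the three models of~\cite{KT}. Throughout, $y=CX$. In the Landau-Ginzburg models we put $k=C-a$.

\subsection{Landau-Ginzburg model with additive quenched noise}

The equations are
\begin{equation}
\dot x_i=ax_i-x_i^3+C(X-x_i)+\eta_i,\qquad a>0 .
\end{equation}
Here $x^*=\phi(y+\eta)$, where $\phi(v)$ is the root of $k\phi+\phi^3=v$ with the sign of $v$. It jumps by $J=2\sqrt{(-k)_+}$ at the origin. Elsewhere $\phi'=1/(k+3\phi^2)$ is even and strictly decreasing in $|v|$. For bell-shaped $g$ and $y>0$, this gives
\[
\frac{d^2F}{dy^2}=Jg_\sigma'(y)+\int_0^\infty|g_\sigma'(\eta)|\left[\phi'(y+\eta)-\phi'(y-\eta)\right]d\eta<0 ,
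\]
which is the sigmoidal shape used in~\cite{KLT}. The slope at the origin is
\[
\lambda=C\left[\E\phi'(\sigma\xi)+Jg(0)/\sigma\right].
\]
It decreases strictly to zero, starting from $C/k>1$ if $k>0$ and from infinity otherwise. For $k>0$ the function $\phi$ is smooth with $\phi''<0$ on $(0,\infty)$. Therefore $\lambda'<0$ and $\kappa=-\frac{C^3}{3}\int_0^\infty|g_\sigma'|\,\phi''\,d\eta>0$.

\result{3}{For bell-shaped disorder there is exactly one transition, and it is continuous. For $C>a$ it is a regular critical point of class I.}

By Result 1(c), the closure with enough equations also has a continuous transition there. This removes the spurious first-order transition that the expansion of~\cite{KT} predicts for $a<C<7a$.

\subsection{Landau-Ginzburg model with multiplicative quenched noise}

We take $a<0$, so that any order is induced by the disorder:
\begin{equation}
\dot x_i=(a+\eta_i)x_i-x_i^3+C(X-x_i).
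\end{equation}
Put $r=\eta-k$. For $y>0$, $x^*$ is the positive root of $x^3-rx=y$. The ratio $F(X)/X=C\,\E[1/(x^{*2}-r)]$ is thus strictly decreasing and tends to zero. By monotone convergence, the system is ordered if and only if
\begin{equation}
\label{eq:multcrit}
\lambda=C\,\E\frac{1}{(k-\eta)_+}>1 ,
\end{equation}
with $1/0=\infty$. This also holds for a finite sample. In particular, any positive fraction of units with $\eta>k$ orders the ground state.

To find the size of $X>0$, write $x^*=\sqrt{r_+}+yR$. Substitution in the cubic gives $0<R\le\min(1/|r|,y^{-2/3})$. Self-consistency becomes
\begin{equation}
\label{eq:multX}
X\,(1-C\,\E R)=S,\qquad S=\E\sqrt{r_+}\,,
\end{equation}
and so $X\ge S$.

\emph{Gaussian disorder.} As $\sigma\to0$, Laplace's method gives $S\simeq\sigma^2(2k)^{-3/2}e^{-k^2/2\sigma^2}$. The units with $\eta>0.9k$ contribute to $\E R$ at most $(CS)^{-2/3}e^{-0.405k^2/\sigma^2}$, which tends to zero because $0.405>1/3$. The other units contribute at most $1/k+o(1)$. Since $C<k$, Eq.~(\ref{eq:multX}) gives $X=O(S)\to0$. Bounded convergence then gives $\E R\to1/k$, so $X\simeq kS/|a|$.

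A finite sample is ordered once $\sigma>k/\max_i\xi_i$. For $\sigma\le(1-\varepsilon)k/\max_i\xi_i$, on the other hand,
\[
\frac1{k-\sigma\xi_i}\le\frac1k+\frac{\sigma|\xi_i|}{\varepsilon k^2},
\]
and the sample value of (\ref{eq:multcrit}) is at most $C/k+o(1)<1$. The threshold of the sample is therefore asymptotic to $k/\max_i\xi_i$.

\emph{Bounded disorder.} Let $g(\xi)$ be asymptotically proportional to $(L-\xi)^{\mu-1}$ at the upper edge $L$, with $\mu>1$. On $[0,k/L]$ the function $\lambda(\sigma)$ is strictly convex with $\lambda'(0)=0$. It rises from $C/k<1$ to the finite value
\[
\lambda_e=\frac Ck\,\E\frac1{1-\xi/L}.
\]
If $\lambda_e>1$, it crosses $1$ at a point $\sigma_c<k/L$. All the local potentials are then strictly convex, $\kappa=C^3\E(k-\eta)^{-4}$, and (R1)--(R3) hold.

If $\lambda_e<1$, order sets in at $\sigma_c=k/L$. Let $\Delta=\sigma L-k\downarrow0$, so that $S$ is asymptotically proportional to $\Delta^{\mu+1/2}$. Since $y\ge CS$, the region $|r|\le\Delta$ contributes $O(\Delta^{\mu-1}|\ln\Delta|)$ to $\E R$. For $r<-\Delta$ we have the integrable bound $R\le2/[\sigma(L-\xi)]$. Hence $\limsup C\,\E R\le\lambda_e$, which gives $X\to0$. Dominated convergence then gives $C\,\E R\to\lambda_e$, and $X\simeq S/(1-\lambda_e)$.

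\result{4}{(a) With Gaussian disorder the infinite system is ordered for every $\sigma>0$, and
\begin{equation}
|X|\simeq\frac{\sigma^2}{|a|\sqrt{8k}}\;e^{-k^2/2\sigma^2}\qquad(\sigma\to0).
\end{equation}
The threshold of a sample of size $N$ is asymptotic in probability to $k/\sqrt{2\ln N}$.

(b) With bounded disorder and $\lambda_e>1$, the transition is a regular critical point of class II. For $\lambda_e<1$, which holds when $C/|a|$ is small, $|X|\propto(\sigma-k/L)^{\mu+1/2}$ at the onset.}

Ref.~\cite{KT} reports a transition at $\sigma=2.169$ for $a=-0.5$ and $C=10$. For Gaussian disorder this can only be a sharp crossover. At that value a unit has $\eta>k$ with probability below $7\times10^{-7}$, so most samples with $N\le10^5$ contain no such unit. The bound $X\ge S$ also shows that the ground-state order grows at least as $\sqrt\sigma$. The decay at large $\sigma$ described in~\cite{KT} is therefore not a property of the ground state.

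The smearing of a transition by rare ordered regions is a known effect~\cite{Vojta}. The linear problem behind Eq.~(\ref{eq:multcrit}), including the role of the edge and the scale $\sqrt{2\ln N}$, is analyzed in~\cite{BBL}. Result 4 adds the nonlinear laws for $X$.

\subsection{Canonical model with quenched noise}

The last model is
\begin{equation}
\dot x_i=-x_i(1+x_i^2)^2+(1+x_i^2)\eta_i+C(X-x_i).
\end{equation}
Its stationarity condition is linear in $\eta$. We write it as $\eta=h_y(x)$, where
\begin{equation}
h_y=h-yw,\qquad h(x)=x(1+x^2)+Cx\,w(x),\qquad w(x)=\frac1{1+x^2}.
\end{equation}
The derivative is $h_y'=w^2D$, with
\begin{equation}
D(x)=(1+x^2)^2(1+3x^2)+C(1-x^2)+2xy .
\end{equation}
At a stationary point $V_{xx}=wD$. For $y=0$ and $u=x^2$ this equals $C-\psi(u)$, where
\begin{equation}
\psi(u)=\frac{2Cu}{1+u}-(1+u)(1+3u).
\end{equation}

For $y=0$ and $C\le48$ we have $D>0$. This is clear for $u\le1$, and for $u>1$ it follows from $D\ge10u^2-43u+49>0$. In that range $h'$ is bounded below by a positive constant, and (R1) holds. The response of a single unit at $X=0$ is
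\begin{equation}
\rho(\eta)=\partial_Xx^*(\eta,0)=\frac{C}{C-\psi(u)} .
\end{equation}
The function $\psi$ is concave, and
\begin{equation}
\label{eq:163}
(1+u)^2(1+3u)-\tfrac{32}{3}u=3\left(u-\tfrac13\right)^2(u+3).
\end{equation}
So for $C>16/3$ it has two positive zeros $u_-<u_+$, and $\rho>1$ exactly between them.

\subsubsection*{Minimal coupling and the two-equation closure}

Let $p=\bar x+d$ and $q=\bar x-d$ be any stationary points for the parameters $\eta$ and $-\eta$. Put $u=d^2$ and $v=\bar x^2$. We multiply the relation $h_y(p)+h_y(q)=0$ by
\[
B=(1+p^2)(1+q^2)=(1+u)^2+2v(1-u)+v^2=(1+v-u)^2+4u
\]
and obtain
\begin{equation}
\label{eq:pair}
C(X-\bar x)=\bar x\,\frac{Q-2Cu}{1+u+v},\qquad Q=(1+v+3u)B .
\end{equation}

Suppose that a stationary state has $X>0$. For symmetric disorder, $X$ is an average of such pair means. Some pair must then have $\bar x\ge X$, and hence $Q\le2Cu$. But $v>0$ implies $Q>32u/3$. For $u\le1$ this follows from $B\ge(1+u)^2$ and Eq.~(\ref{eq:163}), and for $u>1$ from $B\ge4u$. Order therefore requires $C>16/3$.

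Since $B\ge\max(1,4u)$, the inequality $Q\le2Cu$ also gives $u\ge1/(2C)$ and $1+v+3u\le C/2$. As $y\le C\bar x$, the triple $(p,q,y)$ lies in a compact set on which $p\ne q$. Hence $\eta=h_y(p)$ is bounded. It is also bounded away from zero, because $V$ is strictly convex at $\eta=0$. So a closure can be ordered only if one of its finitely many values $\sigma|\zeta_j|$ lies in a fixed compact subinterval of $(0,\infty)$.

For $n=2$ and $C\le48$ there is a single stationary state with $X=0$, namely $z_\pm=\pm h^{-1}(\sigma)$. Its eigenvalues are $\psi(u)-C<0$ and $\psi(u)$, with $u=z_\pm^2$.

\result{5}{(a) For $C\le16/3$, no symmetric distribution of $\eta$ admits a stationary state with $X\neq0$.

(b) For any $C$ and $n$, all stationary states of the closure have $X=0$ when $\sigma$ is small enough or large enough.

(c) For $16/3<C\le48$, the disordered state of Eq.~(\ref{eq:two}) is linearly unstable exactly for $h(\sqrt{u_-})<\sigma<h(\sqrt{u_+})$, and the ground state is ordered there. Two equations thus predict reentrance, and the constant $16/3$ in (a) is sharp.}

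The expansion of~\cite{KT} predicts order for all $C>2$. At $C=10$ it gives the single threshold $2.75$, while the numerical values reported there are $2.749$ and $5.169$. The ends of the interval in (c) follow from $3u^3+7u^2-15u+1=0$, and equal $2.74$ and $7.59$.

Further Taylor terms would not give a convergent scheme. The function $\rho$ is algebraic, bounded and non-constant, so its series $\sum\rho_j\eta^{2j}$ has a finite radius of convergence. For Gaussian disorder, the series $\sum\rho_j(2j-1)!!\,\sigma^{2j}$ for $\lambda$ then diverges at every $\sigma>0$.

\subsubsection*{The exact response}

To treat the unreduced model we must locate the jumps of $x^*$. Suppose that $V$ has two absolute minima $x_1<x_2$, with sum $s$ and product $P$. Since $V$ has no term in $x^5$,
\[
6(V-\min V)=(x^2-sx+P)^2(x^2+2sx+e).
\]
Comparing coefficients gives $e=3+3s^2-2P$ and
\begin{align}
s^4+s^2&=C+(1-P)^2, \label{eq:co1}\\
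\eta=\eta_c&=s\,(3+2s^2-3P), \label{eq:co2}\\
y&=-s\left[(2-P)s^2+(1-P)(3-P)\right]. \label{eq:co3}
\end{align}
The condition $s^2>4P$ implies $e>s^2$, so there are exactly two minima and both are non-degenerate. By Eq.~(\ref{eq:co1}), this condition means that $P\le0$ or $15P^2+6P-1<C$. The coexistence set thus consists of two smooth arcs, parametrized by $P$ and distinguished by the sign of $s$.

Put $w_i=w(x_i)$ and $\bar w=(x_2-x_1)/[G(x_2)-G(x_1)]$. Differentiating $V(x_1)=V(x_2)$ and $h_y(x_i)=\eta_c$ along an arc gives
\begin{equation}
\label{eq:CC}
d\eta_c=-\bar w\,dy,\qquad h_y'(x_i)\,dx_i=(w_i-\bar w)\,dy .
\end{equation}
Hence $dy=0$ would imply $dP=0$. So $y$ is strictly monotone on each arc, and there are at most two jumps for each $y$.

Since $G$ is increasing, $x^*$ increases with $\eta$. Its inverse $\tilde h_y$ equals $\eta_c$ on each jump interval $[x_1,x_2]$, and equals $h_y$ on the remaining set $\mathcal O$. We can then write
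\[
F=\int\left[\mathrm{Prob}\big(\eta>\tilde h_y(x)\big)-\mathbf 1_{x<0}\right]dx .
\]
The function $\tilde h_y(x)$ is continuous and piecewise smooth in $y$. By Eq.~(\ref{eq:CC}),
\begin{equation}
\label{eq:Fy}
\frac{dF}{dy}=\int_{\mathcal O}g_\sigma(h_y)\,w\,dx+\sum_{\rm jumps}g_\sigma(\eta_c)\,\bar w\,(x_2-x_1).
\end{equation}
This is continuous in $y$, and its first term equals $\E[1/V_{xx}]$. For $C\le48$ there is no jump at $y=0$, and Gaussian disorder gives
\begin{equation}
\label{eq:lambda}
\lambda(\sigma)=F'(0)=\frac{C}{\sigma\sqrt{2\pi}}\int_{-\infty}^\infty\frac{e^{-h(x)^2/2\sigma^2}}{1+x^2}\,dx .
\end{equation}

\subsubsection*{Reentrance for Gaussian disorder}

Because $G'=1/w$, the Cauchy-Schwarz inequality gives $\bar w(x_2-x_1)\le\int_{x_1}^{x_2}w\,dx$. Eq.~(\ref{eq:Fy}) then yields $F'(X)\le\pi Cg_\sigma(0)$ for all $X$. There is thus no order for $\sigma>C\sqrt{\pi/2}$.

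For $|\eta|\le1$ we have $V_{xx}=1+C+6x^2+5x^4-2\eta x\ge C+5/6$. Splitting Eq.~(\ref{eq:Fy}) at $|\eta|=1$ gives $F'(X)\le C/(C+5/6)+\pi Cg_\sigma(1)$. There is thus no order for small $\sigma$ either.

It remains to find a $\sigma$ with $\lambda>1$, for then $X=0$ is a local maximum of $\Phi$. Take first $C=10$ and $\sigma=4$. With $\theta=\arctan x$,
\[
\lambda=\frac5{\sqrt{2\pi}}\int_0^{\pi/2}e^{-h^2/32}\,d\theta,\qquad
\int h^2d\theta=\frac{x^3}3+\frac{x^5}5+20x-\frac{15}2\theta-\frac{25x(1-x^2)}{2(1+x^2)^2}.
\]
To the digits shown, these quantities take the values
\[
\begin{array}{c|ccccc}
x&0&1/3&2/3&1&3/2\\ \hline
\theta&0&0.32175&0.58800&0.78540&0.98279\\
\int h^2d\theta&0&1.2667&6.8295&14.6428&27.4917
\end{array}
\]
By Jensen's inequality, the four intervals contribute more than $0.284$, $0.138$, $0.057$ and $0.025$ to the integral. Hence $\lambda>2.52/\sqrt{2\pi}>1$. At fixed $\sigma/C$, expression (\ref{eq:lambda}) increases with $C$, because $|h|/C$ decreases. This covers $10\le C\le48$.

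For $C\ge48$ take $\sigma^2=C$ and put $u_1=\sqrt{C/3}\ge4$. Let $u=x^*(\eta,0)^2$. We have $\lambda\ge\E\rho$ by Eq.~(\ref{eq:Fy}), and $C(\rho-1)\ge\max(\psi,-C)$. There are three ranges of $u$.
\begin{itemize}
\item For $u\le1$ we have $\eta^2=h^2\le(1+C)^2u/(1+u)$. Therefore $\psi\ge(2C-14)u/(1+u)-1\ge1.6\,\xi^2-1$.
\item For $1\le u\le u_1$, concavity gives $\psi\ge11$. Indeed $\psi(1)=C-8$, and $\psi(u_1)=(3u_1^3-7u_1^2-5u_1-1)/(1+u_1)\ge11$.
\item Since $h^2\ge4Cu$, the range $u>u_1$ requires $\xi^2>4u_1$. Its probability is at most $e^{-2u_1}$.
\end{itemize}
Using $\min(z,12)\ge z-z^2/48$, we conclude that
\[
C(\lambda-1)\ge\E\min(1.6\,\xi^2,12)-1-(3u_1^2+11)e^{-2u_1}\ge0.44-59e^{-8}>0 .
\]

\result{6}{With Gaussian disorder the canonical model is reentrant for every $C\ge10$. It is disordered for small $\sigma$ and for $\sigma>C\sqrt{\pi/2}$, and ordered on an interval in between.}

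\subsubsection*{The phase diagram for $C\le26$}

We now show that $F$ is strictly concave for $X>0$ when $C\le26$ and $g$ is bell-shaped. This excludes first-order transitions.

Consider the jumps first. The bracket in Eq.~(\ref{eq:co3}) is positive for $P\le1$. If $P>1$, then $s^2>4$, and $15P^2+6P-1<26$ forces $P<1.2$, so the bracket is again positive. For $y>0$ there is thus at most one jump, and it has $s<0$ and $\eta_c<0$.

For $P<0$, Eq.~(\ref{eq:co1}) gives $1-P<s^2+1$. In all cases, then,
\[
(x_1+2x_2)(2x_1+x_2)=2s^2+P>0 .
\]
Both factors are negative, because their sum is $3s$. Since $1/\bar w=1+(x_1^2+x_1x_2+x_2^2)/3$, this means $w_1<\bar w<w_2$.

Differentiating Eq.~(\ref{eq:Fy}) with the help of Eq.~(\ref{eq:CC}) gives
\begin{align}
\frac{d^2F}{dy^2}={}&\int_0^\infty|g_\sigma'(\eta)|\left[\frac1{D(p)}-\frac1{D(q)}\right]d\eta-g_\sigma'(\eta_c)\,\bar w^2(x_2-x_1)\nonumber\\
&+g_\sigma(\eta_c)\left[\frac{(w_1-\bar w)^3}{w_1h_y'(x_1)}-\frac{(w_2-\bar w)^3}{w_2h_y'(x_2)}\right].
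\label{eq:Fyy}
\end{align}
Here $p=x^*(\eta,X)$ and $q=x^*(-\eta,X)$, and the first term is $-\int_{\mathcal O}g_\sigma'(h_y)w^2dx$ written in the variable $\eta$. The formula holds except at the single value of $y$ where the jump appears. The last two terms are absent when there is no jump, and by the inequalities above they are never positive.

For the first term we need $D(p)>D(q)$. Since $x^*$ increases strictly with $\eta$ and with $X$, we have $d>0$ and $\bar x>0$. Eliminating $y$ by means of Eq.~(\ref{eq:pair}) gives
\[
D(p)-D(q)=\frac{4\bar x\,d\;\mathcal T}{1+u+v},
\]
where
\[
\mathcal T=(1+u+v)(5+14u+14v+9u^2+30uv+9v^2)+Q-2Cu .
\]
The only negative terms that contain $v$ are $-2uv(1+v+3u)$, from $Q$. They are outweighed by $30uv(1+u+v)$. Hence $\mathcal T$ is at least its value at $v=0$:
\[
\mathcal T\ge6(1+u)^2(1+2u)-52u=2(6u^3+15u^2-14u+3).
\]
The tangent at $u=0.4$ gives $6u^3\ge2.88u-0.768$, and the quadratic $15u^2-11.12u+2.232$ has no real zero. So $\mathcal T>0$, and $F$ is strictly concave.

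The system is therefore ordered if and only if $\lambda>1$, and (R3) holds wherever $\lambda=1$. Dividing Eq.~(\ref{eq:Fyy}) by $y$ and letting $y\to0$, Fatou's lemma gives $\kappa>0$, since $\bar x/y\to1/V_{xx}>0$.

Finally we count the solutions of $\lambda=1$ for Gaussian disorder and $C>16/3$, using the classical variation-diminishing argument~\cite{Karlin}. Put $z=1/(2\sigma^2)$. Then $\lambda-1$ is a positive multiple of
\[
I(z)=\int_0^\infty e^{-z\eta^2}\,[\rho(\eta)-1]\,d\eta .
\]
The function $\rho-1$ is positive between the points $\eta_\pm=h(\sqrt{u_\pm})$ and negative outside. Consequently
\[
(\partial_z+\eta_-^2)(\partial_z+\eta_+^2)I=\int_0^\infty e^{-z\eta^2}(\eta^2-\eta_-^2)(\eta^2-\eta_+^2)(\rho-1)\,d\eta<0 .
\]
By Rolle's theorem, $I$ has at most two zeros, counted with multiplicity. We know that $\lambda<1$ for small and for large $\sigma$. If $\sup_\sigma\lambda>1$, there are thus exactly two zeros, and both are simple. The monotonicity in $C$ noted above shows that this happens precisely beyond a threshold $C_0$.

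\result{7}{Let the disorder be Gaussian and $C\le26$. There is a constant $C_0\in[16/3,10)$ such that the model is never ordered for $C\le C_0$. For $C>C_0$, the equation $\lambda(\sigma)=1$, with $\lambda$ given by Eq.~(\ref{eq:lambda}), has exactly two roots $\sigma_-<\sigma_+$. The model is ordered exactly for $\sigma_-<\sigma<\sigma_+$, and both roots are regular critical points of class I.}

This range includes the case $C=10$ simulated in~\cite{KT}. By Result 1(c), the closure with large $n$ reproduces both transitions as continuous ones, at points that converge to $\sigma_\pm$. By Results 2 and 3, both have the same exponents and scaling functions as the additive model. This establishes the common universality class suggested in~\cite{KT}.

\section{Conclusions}
\label{sec:conclusions}

The order parameter expansion misses the reentrant transition because it expands the vector field in the disorder. Evaluating the field at two quadrature nodes restores the transition, and adding nodes gives a scheme that converges at any disorder strength. With only two nodes the upper threshold is still a rough estimate.

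For the canonical model we have found the sharp minimal coupling, proved reentrance for all $C\ge10$, and determined the full phase diagram for $C\le26$. The two observed finite-size classes are separated by a symmetry: a finite sample feels a random field unless each unit is itself symmetric under $x\to-x$. In the multiplicative Landau-Ginzburg model, the tail of the disorder decides whether the transition is of mean-field type, non-universal or absent.

These results have three limits. For $C>26$ we have not determined the number or the order of the transitions of the canonical model. The dynamical error bounds assume a common initial condition. The phase diagrams and scaling laws refer to the ground state, as does the self-consistency theory of~\cite{KT}, whereas trajectories from other initial conditions may end in metastable states~\cite{KLT}. Of our statements, only Result 5 covers those states as well.

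\end{document}
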